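# Beauville–Laszlo gluing of algebraic stacks over an arbitrary base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achinger and Youcis proved that a separated algebraic space over an excellent base amounts to a generic fiber, a formal completion, and an open embedding of rigid spaces relating the two. We show that neither excellence nor separatedness is needed. Over every Noetherian base and every complete rank one valuation ring, such as $\mathcal O_{\mathbb C_p}$, a formal algebraic stack can be glued to an algebraic stack with affine stabilizers along any étale map of rigid stacks. With derived completions, gluing is possible over every ring and along every finitely generated ideal. The condition on stabilizers cannot be dropped, even over $\mathbb Z_p$. The proof replaces Artin's contraction theorem by a version of Elkik's algebraization theorem relative to a stack.

## 1. Introduction

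Let $K$ be a non-archimedean field with valuation ring $\mathcal O$. An algebraic space $X$ locally of finite type over $\mathcal O$ has a generic fiber $X_K$ and a formal completion $\widehat X$. They are linked by an étale map $j_X\colon\widehat X^{\rm rig}\to X_K^{\rm an}$. We study the converse.

> *Does every étale map $j\colon\mathfrak X^{\rm rig}\to U^{\rm an}$ come from a space over $\mathcal O$?*

**Example 1.1.** Let $U$ be a variety over $\mathbb C_p$, let $B$ be an admissible $\mathcal O_{\mathbb C_p}$-algebra, and let $j\colon\operatorname{Spa}B[1/p]\to U^{\rm an}$ be an open embedding. If $U$ is affine and $\mathcal O(U)$ is dense in $B[1/p]$, the natural candidate is the spectrum of $\mathcal O(U)\times_{B[1/p]}B$. In general the affinoid need not lie in an affine open of $U$. One would then like to contract part of the special fiber of some model of $U$, but Artin's contraction theorem does not apply over $\mathcal O_{\mathbb C_p}$.

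Let $S$ be an algebraic space with a closed subspace $S_0$, open complement $S^\circ$ and completion $\widehat S$. As in [AY], the pair $(S,S_0)$ is of *type (N)* if $S$ is locally Noetherian. It is of *type (V)* if $S=\operatorname{Spec}\mathcal O$ and $S_0$ is cut out by a pseudouniformizer.

Achinger and Youcis [AY, Theorem 2.25] answer the question for separated algebraic spaces and open embeddings $j$, provided $S$ is a $G$-space (for instance, excellent). They ask whether these two restrictions can be relaxed, and single out $\mathcal O_{\mathbb C_p}$. We remove both restrictions and allow stacks.

**Theorem 1.2** (see Theorem 2.7). *Let $(S,S_0)$ be of type (N) or (V). The functor $X\mapsto(X^\circ,\widehat X,j_X)$ is an equivalence between:*

- *algebraic stacks $X$ locally of finite type over $S$ such that $X^\circ=X\times_SS^\circ$ has affine stabilizers;*
- *triples $(U,\mathfrak X,j)$, where $U$ is an algebraic stack with affine stabilizers locally of finite type over $S^\circ$, $\mathfrak X$ is a formal algebraic stack locally of finite type over $\widehat S$, and $j\colon\mathfrak X^{\rm rig}\to U^{\rm an}$ is étale.*

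*Algebraic spaces correspond to triples of algebraic spaces. Separated algebraic spaces correspond to the separated triples of [AY].*

Nothing is assumed about the stabilizers of $\mathfrak X$, and diagonals need not be separated. The theorem fails if elliptic curves are allowed as stabilizers of $U$ (Proposition 3.1).

Over a general ring the classical completion loses information. For example, both the classical $p$-adic completion and the generic fiber of the square-zero extension $\mathbb Z_p\oplus\mathbb Q_p/\mathbb Z_p$ forget the second summand. We therefore use derived completions, and we replace the rigid locus of $\operatorname{Spf}B$ by the punctured spectrum $\operatorname{Spec}B\smallsetminus V(I)$. No condition on the base then remains.

**Theorem 1.3** (see Theorem 2.4). *Let $R$ be any animated ring and $I\subseteq\pi_0R$ any finitely generated ideal. Algebraic stacks locally almost of finite presentation over $R$, with affine stabilizers outside $V(I)$, are equivalent to gluing triples $(U,\mathfrak X,j)$ over $(R,I)$ in which $U$ has affine stabilizers.*

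For flat stacks and an ideal generated by a regular sequence, all objects in this statement are classical (Corollary 3.2). This covers arbitrary valuation rings, $p$-torsion free perfectoid rings, and $A_{\inf}(\mathcal O_{\mathbb C_p})$.

**Relationship to earlier work.** Gluing of modules goes back to Artin [Art] and Beauville–Laszlo [BL]. Moret-Bailly [MB], Bhatt [Bha] and Hall–Rydh [HR23] glue morphisms along squares of this kind. Over $G$-rings, [HR23, Theorem B] also glues algebraic spaces; see [HFIS, Appendix A] for stacks. There the piece near $S_0$ is given as an *algebraic* object, for instance over $\widehat R$. In [AY] and here it is only formal, and the main difficulty is to algebraize it.

For rig-smooth algebras, algebraization is due to Elkik [Elk, Théorème 7] for principal ideals, and to Gabber–Zavyalov [GZ] for all ideals of Noetherian rings. Punctured formal neighborhoods in derived geometry are studied in [HPV]. Our main external inputs are Tannaka duality [HR19] and Artin algebraization for pairs [AHHR].

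**Idea of proof.** We construct an atlas of the glued stack directly. Suppose first that $I=(\varpi)$, and let $\operatorname{Spf}B\to\mathfrak X$ be a smooth chart. The map $\operatorname{Spec}B[1/\varpi]\to U$ lifts to an *affine* scheme $W$ smooth over $U$. This is a statement about $U$ alone, so it can be proved over $\mathbb Z$, where Artin approximation is available.

After adding variables, $B$ becomes rig-smooth over $W$. Newton's method, as in Elkik's work, then algebraizes it. For a general ideal we undo the completion one generator at a time. The relations between the resulting charts form a simpler gluing problem, and iterating leads to the gluing of open subsets.

**Outline of the article.** In §2 we define gluing triples and state the theorems. Section 3 contains the counterexample and some consequences. The algebraization theorem occupies §4, and the gluing theorems are proved in §5.

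**Notation and conventions.**

- Rings are animated, and fiber products and completions are derived. The exceptions are §2.3, §3.1, §3.3, §5.3 and objects called classical.
- Complexes are graded homologically. An element of $A$ means an element of $\pi_0A$, and $A/\!\!/a$ is the derived quotient by a finite tuple $a$.
- "afp" means almost of finite presentation.
- An *algebraic stack* is a derived Artin stack whose classical truncation is an algebraic stack with quasi-compact and quasi-separated diagonal. Algebraic spaces are likewise quasi-separated.

## 2. Gluing triples

### 2.1. Formal stacks and punctured spectra

Fix a ring $R$ and an ideal $I=(f_1,\dots,f_r)$. Put $S=\operatorname{Spec}R$ and $R_n=R/\!\!/(f_1^n,\dots,f_r^n)$. For an $R$-algebra $A$ write

$$\widehat A=\lim A\otimes_RR_n,\qquad A\langle x\rangle=\widehat{A[x]},\qquad A^\circ=\operatorname{Spec}A\smallsetminus V(I).$$

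"Modulo $I$" means after applying $-\otimes_RR_1$. We use the following standard facts [Lur, §§7.3, 7.4, 8.3].

**(C1)** A map of complete modules is an isomorphism if it is one modulo $I$. If $B$ is complete, then $(\pi_0B,I)$ is henselian and almost perfect $B$-modules are complete. A connective complete $B$-module is almost perfect if it is so modulo $I$.

**(C2)** If $A\to B$ is an isomorphism modulo $I$, then $D(A)\simeq D(A^\circ)\times_{D(B^\circ)}D(B)$. A module is connective, perfect, or almost perfect if and only if its restrictions to $A^\circ$ and $B$ are.

A complete algebra $B$ is *topologically afp* if it is afp modulo $I$. Its completed cotangent complex $\widehat L_{B/R}$ is then almost perfect.

Let $\mathrm{Shv}(S)$ be the category of étale sheaves of spaces on $R$-algebras. Let $\mathrm{Shv}(\widehat S)$ be the category of sheaves on complete $R$-algebras, where the covers are completions of étale covers. We write $\operatorname{Spf}B$ for its representable objects.

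A *formal algebraic stack* $\mathfrak X$ is a compatible system of algebraic stacks $\mathfrak X_n$ over $R_n$, viewed as the sheaf $B\mapsto\lim\mathfrak X_n(B\otimes_RR_n)$. Properties such as smooth, étale and locally afp are read off modulo $I$. A *chart* is a smooth morphism $\operatorname{Spf}B\to\mathfrak X$. Deformation theory shows that charts cover $\mathfrak X$ and that smooth surjections are epimorphisms. For $x\in\mathfrak X(B)$, let $x^*L_{\mathfrak X}$ be the limit of the pullbacks of the $L_{\mathfrak X_n/R_n}$.

For $X\in\mathrm{Shv}(S)$, restrict $X$ to complete algebras and sheafify. The resulting functor $X\mapsto\widehat X$ preserves colimits and finite limits. It sends $\operatorname{Spec}A$ to $\operatorname{Spf}\widehat A$. Using smooth presentations, it therefore sends an algebraic stack $X$ to the formal algebraic stack $(X\otimes_RR_n)_n$.

For a sheaf $U$ over $S^\circ$, let $U^\natural\in\mathrm{Shv}(\widehat S)$ be the sheafification of $B\mapsto U(B^\circ)$. This plays the role of analytification. It preserves finite limits.

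**Lemma 2.1.** *Let $B$ be complete, $M$ a complete $B$-module, and $F\in D(B^\circ)$. Then*

$$B'\mapsto\operatorname{Hom}\big(F,(M\widehat\otimes_BB')|_{B^\circ}\big)$$

*is a sheaf on the small étale site of $\operatorname{Spf}B$. In particular, $(T^\circ)^\natural(B)=T(B^\circ)$ for every affine $S$-scheme $T$.*

*Proof.* An étale cover of rings is descendable [Mat, §3.3]. Hence every exact functor on modules carries its Čech nerve to a limit diagram. Apply this to $N\mapsto\operatorname{Hom}(F,(M\widehat\otimes_BN)|_{B^\circ})$. ∎

### 2.2. Gluing triples and the gluing theorem

**Definition 2.2.** A *triple* $\mathcal T=(U,\mathfrak X,j)$ consists of a sheaf $U$ over $S^\circ$, a sheaf $\mathfrak X\in\mathrm{Shv}(\widehat S)$, and a morphism $j\colon\mathfrak X\to U^\natural$.

Colimits and finite limits of triples are computed componentwise. The restriction maps $X(B)\to X(B^\circ)$ define a functor

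$$\mathbf t(X)=(X^\circ,\widehat X,j_X)$$

on $\mathrm{Shv}(S)$, which preserves colimits and finite limits. Its right adjoint is the *gluing functor*

$$\mathbf g(\mathcal T)(A)=U(A^\circ)\times_{U^\natural(\widehat A)}\mathfrak X(\widehat A).$$

Triples over an $R$-algebra $A$ are the same as triples mapping to $\mathbf t(\operatorname{Spec}A)$.

For complete $B$, a *$B$-point* of $\mathcal T$ is a morphism $\mathbf t(\operatorname{Spec}B)\to\mathcal T$. It consists of $x\in\mathfrak X(B)$, $u\in U(B^\circ)$, and an identification $j(x)\simeq u$. Locally on $\operatorname{Spf}B$, every $x$ extends to a $B$-point, and any two extensions are locally isomorphic.

Suppose that $U$ is algebraic and $\mathfrak X$ is formal algebraic. Fix a $B$-point, and let $M$ be a connective complete $B$-module. By Lemma 2.1, the fiber of $U^\natural(B\oplus M)\to U^\natural(B)$ over $u$ is $\operatorname{Map}(u^*L_{U/R},M|_{B^\circ})$. So $j$ induces a natural map

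$$\operatorname{Map}(x^*L_{\mathfrak X},M)\to\operatorname{Map}(u^*L_{U/R},M|_{B^\circ}).$$

Taking loops and $M=x^*L_{\mathfrak X}[1]$, the Yoneda lemma gives the *differential*

$$dj\colon u^*L_{U/R}\to(x^*L_{\mathfrak X})|_{B^\circ}.$$

It is compatible with base change and with morphisms of triples. Its composite with the map to $\widehat L_{B/R}|_{B^\circ}$ is the differential of $u$.

**Definition 2.3.** A *gluing triple* is a triple such that:

- $U$ is a locally afp algebraic stack over $S^\circ$;
- $\mathfrak X$ is a locally afp formal algebraic stack;
- $j$ is *étale*: at every $B$-point, $dj$ is an isomorphism locally on $\operatorname{Spf}B$.

It suffices to check the last condition on a covering family of charts. Gluing triples are stable under base change and fiber products. If $X$ is a locally afp algebraic stack, then $\mathbf t(X)$ is a gluing triple, because locally every point comes from $X(B)$, where $dj$ is the identity.

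**Theorem 2.4** (Beauville–Laszlo gluing over any base). *Let $(R,I)$ be as above.*

1. *For every algebraic stack $X$ over $R$, the unit $X\to\mathbf{gt}(X)$ is an isomorphism. Hence $\mathbf t$ is fully faithful on algebraic stacks.*
2. *Let $\mathcal T=(U,\mathfrak X,j)$ be a gluing triple such that $U$ has affine stabilizers. Then $\mathcal T$ is **effective**: $\mathbf g(\mathcal T)$ is a locally afp algebraic stack and $\mathbf{tg}(\mathcal T)\simeq\mathcal T$. It is an algebraic space if and only if $U$ and $\mathfrak X$ are.*

Both sides satisfy étale descent in $S$. So the theorem extends to any algebraic space $S$ with a finitely presented closed subspace.

**Corollary 2.5.** *Let $X$ be an algebraic stack over $R$, and let $A\to A'$ be an isomorphism modulo $I$. Then $X(A)\simeq X(A^\circ)\times_{X(A'^\circ)}X(A')$.*

*Proof.* We have $\widehat A=\widehat{A'}$. Substitute the formulas for $X(A)$ and $X(A')$ given by Theorem 2.4(1). ∎

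### 2.3. Analytic gluing triples

Let $(S,S_0)$ be of type (N) or (V). We work with stacks on the étale site of Tate affinoids $\operatorname{Spa}(C,C^+)$ of finite type over $\widehat S^{\rm rig}$, and drop $C^+$ from the notation.

For an algebraic stack $U$ locally of finite type over $S^\circ$, let $U^{\rm an}$ be the stackification of $\operatorname{Spa}C\mapsto U(C)$. For a formal algebraic stack $\mathfrak X$ locally of finite type over $\widehat S$, define $\mathfrak X^{\rm rig}$ by taking rigid loci in a smooth presentation. We write $B^{\rm rig}$ for $(\operatorname{Spf}B)^{\rm rig}$.

A morphism of such stacks is *étale* if lifts along square-zero closed immersions of affinoids exist and are unique up to unique isomorphism.

**Definition 2.6.** An *analytic gluing triple* consists of $U$ and $\mathfrak X$ as above, with $U$ having affine stabilizers, and an étale morphism $j\colon\mathfrak X^{\rm rig}\to U^{\rm an}$ over $\widehat S^{\rm rig}$.

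All gluing triples of [AY] are of this kind. The map $j_X\colon\widehat X^{\rm rig}\to(X^\circ)^{\rm an}$ is étale when $X$ is an algebraic space [AY, Proposition 2.16]. It is then also étale for stacks, since deformations of a point are computed locally from a smooth presentation.

**Theorem 2.7** (Beauville–Laszlo gluing along rigid stacks). *The functor $X\mapsto(X^\circ,\widehat X,j_X)$ is an equivalence from algebraic stacks locally of finite type over $S$, with affine stabilizers over $S^\circ$, to analytic gluing triples. The stack $X$ is an algebraic space if and only if $X^\circ$ and $\widehat X$ are.*

The remaining assertion of Theorem 1.2, on separatedness, is Proposition 3.3.

## 3. Examples and further results

### 3.1. Gluing fails for non-affine stabilizers

**Proposition 3.1.** *Let $\mathcal O$ be a complete discrete valuation ring. There is a triple $(U,\mathfrak X,j)$ that comes from no algebraic stack locally of finite type over $\mathcal O$, and that satisfies Definition 2.6 except that the stabilizers of $U$ are elliptic curves.*

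*Proof.* Let $\varpi$ be a uniformizer, and let $V$ be the $\mathcal O$-scheme of $2\times2$ matrices $a$ with trace $\varpi$ and determinant $0$. Put

$$\widetilde V=\{(a,\ell)\in V\times\mathbb P^1:a\ell=0\}.$$

This is an affine line bundle over $\mathbb P^1_{\mathcal O}$, hence smooth over $\mathcal O$. The proper map $\widetilde V\to V$ is an isomorphism over $K$. Its fiber over the zero matrix $o$ in the special fiber is $\mathbb P^1$. Let $L$ be the pullback of $\mathcal O(1)$ to $\widetilde V$.

Let $E$ be the Tate curve with $E^{\rm an}=\mathbb G_m^{\rm an}/\varpi^{\mathbb Z}$, and put

$$U=V_K\times BE,\qquad\mathfrak X=\widehat V\times B\widehat{\mathbb G}_m.$$

Let $j$ send a point $v$ and a $\widehat{\mathbb G}_m^{\rm rig}$-torsor $N$ to $v$ and the $E^{\rm an}$-torsor induced from $N\otimes v^*L$. It is étale because $\widehat{\mathbb G}_m^{\rm rig}$ is an open subgroup of $E^{\rm an}$.

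Suppose the triple comes from $X$. Choose a smooth $T\to X$, with $T$ affine, whose special fiber has a point over $o$. The map $\widehat T\to\mathfrak X$ gives a line bundle $N$ on $\widehat T$. The $E^{\rm an}$-torsor induced from $N\otimes L$ on $\widehat T^{\rm rig}$ comes from an $E$-torsor on the regular scheme $T_K$. Such a torsor has finite order $m\geq1$ [Ray, XIII.2.6]. Therefore $(N\otimes L)^m$ is induced from a $\mathbb Z$-torsor along $1\mapsto\varpi$. In particular it becomes an $n$-th power over $K(\varpi^{1/n})$, for every $n$.

The formal scheme $\mathfrak Y=\widehat T\times_{\widehat V}\widehat{\widetilde V}$ is smooth over $\mathcal O$, with rigid locus $\widehat T^{\rm rig}$. Hence $\operatorname{Pic}\mathfrak Y=\operatorname{Pic}\widehat T^{\rm rig}$, and the same holds after any finite extension of $K$ (see [HL, §2]). Now $\mathfrak Y$ contains a projective line contracted in $\widehat T$, and $(N\otimes L)^m$ has degree $m$ on it. So every $n$ divides $m$, a contradiction. ∎

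### 3.2. Flat stacks over an arbitrary ring

**Corollary 3.2.** *Let $R$ be a classical ring and $I$ a finitely generated ideal. Then $\mathbf t$ is an equivalence between:*

- *classical algebraic stacks, flat and locally of finite presentation over $R$, with affine stabilizers over $S^\circ$;*
- *gluing triples in which $U$ is flat with affine stabilizers and $\mathfrak X_1$ is flat over $R_1$.*

If $f_1,\dots,f_r$ is a regular sequence, then $U$, the $\mathfrak X_n$ and all charts are classical.

*Proof.* Flat finitely presented algebras are afp, by Noetherian approximation. So it suffices to show that an $R$-algebra $A$ is flat if it is flat over $S^\circ$ and modulo $I$. For a discrete $R$-module $N$, consider the triangle

$$A\otimes R\Gamma_I(N)\to A\otimes N\to R\Gamma(A^\circ,A\otimes N).$$

The outer terms have no positive homotopy groups, since tensoring with $A$ keeps $I$-power torsion modules discrete and is exact over $S^\circ$. Hence $A\otimes N$ is discrete. ∎

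### 3.3. Separatedness and contractions

Let $(S,S_0)$ be of type (N) or (V). For a morphism $f\colon Y\to X$ of algebraic spaces locally of finite type over $S$, consider the map

$$c_f\colon\widehat Y^{\rm rig}\to(Y^\circ)^{\rm an}\times_{(X^\circ)^{\rm an}}\widehat X^{\rm rig}.$$

**Proposition 3.3.** *If $f^\circ$ and $\widehat f$ are separated and $c_f$ is a monomorphism, then $f$ is separated. In particular, $X$ is separated over $S$ if and only if $X^\circ$ and $\widehat X$ are separated and $j_X$ is an open embedding.*

*Proof.* The map $c_{\Delta_f}$ is the diagonal of $c_f$. So it suffices to show that $f$ is a closed immersion whenever $f^\circ$ and $\widehat f$ are closed immersions and $c_f$ is an isomorphism.

Take $X=\operatorname{Spec}A$. The ideals of $Y^\circ$ and $\widehat Y$ agree on $\widehat A^{\rm rig}$, hence on $\widehat A^\circ$ [FK, II.6.6.5]. As $A\to\widehat A$ is flat, they glue to an ideal $\mathfrak a\subseteq A$ [HR23, Theorem B(1)]. Then $\operatorname{Spec}A/\mathfrak a$ and $Y$ have the same triple, so they are isomorphic by Theorem 2.7.

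The remaining direction of the last assertion is [AY, Proposition 2.16]. ∎

The proof in [AY] rests on the following case of Artin's contraction theorem. We obtain it as a consequence, with no $G$-hypothesis. We do not treat formal spaces that are not adic over $\widehat S$.

**Corollary 3.4.** *Let $X'$ be an algebraic space locally of finite type over $S$. Let $\mathfrak f\colon\widehat{X'}\to\mathfrak X$ be a proper morphism of formal algebraic spaces locally of finite type over $\widehat S$, with $\mathfrak f^{\rm rig}$ an isomorphism. Then $\mathfrak f$ is the completion of a proper morphism $f\colon X'\to X$ that is an isomorphism over $S^\circ$.*

*Proof.* Let $X$ be the gluing of $(X'^\circ,\mathfrak X,j_{X'}\circ(\mathfrak f^{\rm rig})^{-1})$. Full faithfulness gives $f$. It is quasi-compact, and it is separated by Proposition 3.3.

To see that $f$ is universally closed, take $X$ affine. By [RG, 5.7.11] there is an $X^\circ$-admissible blowup $Y\to X$, with $Y^\circ$ schematically dense, such that the strict transform $Y'$ of $X'$ is open in $Y$. The completions of $Y'$ and $Y$ have the same rigid locus, and specialization is surjective onto the special fiber of $Y$. So $Y'=Y$. Thus $X'$ is covered by the images of $Y$ and of its own special fiber, both of which are proper over $X$. ∎

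## 4. Algebraization relative to a stack

### 4.1. Lifting to a smooth affine scheme

**Proposition 4.1.** *Let $U$ be a locally afp algebraic stack over a ring, with affine stabilizers. Every morphism $\operatorname{Spec}C\to U$ factors through a smooth morphism $W\to U$ with $W$ affine and $L_{W/U}$ free.*

We use two results about a classical stack $U$ of finite type over $\mathbb Z$ with affine stabilizers. Let $\widetilde C$ be an excellent ring, complete along an ideal $\mathfrak k$, with $\widetilde C/\mathfrak k$ of finite type over $\mathbb Z$.

- We have $U(\widetilde C)=\lim U(\widetilde C/\mathfrak k^n)$ [HR19, Corollary 1.5].
- Suppose $\operatorname{Spec}\widetilde C\to U$ is *formally versal* at $T_0=V(\mathfrak k)$, meaning that it has the lifting property for nilpotent thickenings $T_0\subseteq T'\subseteq T''$. Then $T_0\to U$ extends to an affine scheme $W\supseteq T_0$ of finite type over $\mathbb Z$, with $W\to U$ smooth along the closed subscheme $T_0$ [AHHR, Theorems 1.1 and 2.3].

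*Proof of Proposition 4.1.* **Step 1: reductions.** Freeness can be arranged at the end. Replace $W$ by the vector bundle on a complement of the projective module $L_{W/U}$, and use the zero section.

A smooth affine scheme over the classical truncation of $U$ deforms to one over $U$, and a lift of $\operatorname{Spec}\pi_0C$ extends to $\operatorname{Spec}C$. Indeed, the obstructions along the Postnikov towers lie in higher Ext groups of a projective module. So we may assume that everything is classical and that $U$ is quasi-compact.

Noetherian approximation preserves affineness of stabilizers [HR15, Theorem 2.8]. We may therefore assume that $U$ and $T_0=\operatorname{Spec}C$ are of finite type over $\mathbb Z$.

**Step 2: a tower of thickenings.** We construct square-zero extensions $T_0\subseteq T_1\subseteq\cdots$ over $U$, in the spirit of Schlessinger's hulls. Write $T_n=\operatorname{Spec}C_n$ and $L_n=L_{T_n/U}$. Square-zero extensions of $T_n$ over $U$ by a module $M$ are classified by $\operatorname{Ext}^1(L_n,M)$ [Ols, Theorem 1.1].

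Suppose we have a finite free module $F_n$ and a map $F_n\to L_n$ that is surjective on $\pi_0$. Its cofiber $Q_n$ is $1$-connective. Let $T_{n+1}$ be the extension classified by

$$\xi_n\colon L_n\to Q_n\to(\pi_1Q_n)[1].$$

It has two properties.

(a) We have $\pi_0(L_{n+1}|_{T_n})=F_n$. Indeed, both $F_n$ and $L_{n+1}|_{T_n}$ map to the fiber of $\xi_n$ with $2$-connective cofiber.

(b) Every map $L_n\to M[1]$ with $M$ discrete vanishes on $L_{n+1}|_{T_n}$. Indeed, it vanishes on $F_n$, so it factors through $\xi_n$.

By (a), lifting a basis gives $F_{n+1}\to L_{n+1}$ of the same rank, and the construction continues.

**Step 3: the tower is adic.** For $n>m$ let $\mathfrak k_{n,m}=\ker(C_n\to C_m)$. By (a) we have $\pi_0(L_n|_{T_m})=F_m$. By (b) the map $\pi_1(L_n|_{T_m})\to\pi_1L_m$ is zero. The transitivity triangle therefore gives exact sequences, compatible in $n$,

$$0\to\pi_1L_m\to\mathfrak k_{n,m}/\mathfrak k_{n,m}^2\to F_m\to\pi_0L_m .$$

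Hence $\mathfrak k_{n,m}/\mathfrak k_{n,m}^2\simeq\mathfrak k_{m+1,m}$, which says that $\mathfrak k_{n,m+1}=\mathfrak k_{n,m}^2$.

It follows that $\widetilde C=\lim C_n$ is a quotient of an adic completion of a polynomial ring over $\mathbb Z$, and that $C_n=\widetilde C/\mathfrak k^{2^n}$ for $\mathfrak k=\ker(\widetilde C\to C_0)$. This ring is excellent [KS], so the tower gives a morphism $\operatorname{Spec}\widetilde C\to U$.

This morphism is formally versal at $T_0$. Indeed, by (b), the obstruction to extending a map $T'\to T_n$ along a square-zero extension of affine schemes over $U$ dies in $T_{n+1}$. We obtain $W\supseteq T_0$. Replace it by a principal open neighborhood of $T_0$ that is smooth over $U$. ∎

### 4.2. Undoing one completion

Let $B$ be complete and topologically afp with respect to some ideal. Let $u\colon V\to U$ be a morphism from an open $V\subseteq\operatorname{Spec}B$ to a locally afp algebraic stack. Put

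$$L_u=\operatorname{cofib}\big(u^*L_{U/R}\to\widehat L_{B/R}|_V\big),$$

where the completion is taken for that ideal. This complex is connective and almost perfect.

**Proposition 4.2.** *Let $J\subseteq\pi_0R$ be a finitely generated ideal, let $\varpi\in R$, and put $J'=J+(\varpi)$. Let $U$ be a locally afp algebraic stack with affine stabilizers. Let $B$ be $J'$-complete and topologically afp, and let $u\colon\operatorname{Spec}B[1/\varpi]\to U$ have $L_u$ finite free. Then there exist:*

- *a $J$-complete, topologically afp algebra $A$ with $\varpi$-adic completion $B$;*
- *a morphism $v\colon\operatorname{Spec}A[1/\varpi]\to U$ that restricts to $u$ and has $L_v$ perfect.*

*Proof.* Put $C=B[1/\varpi]$. Angle brackets denote $J'$-completed polynomial rings. In Steps 1–3 we assume that $U=\operatorname{Spec}D$ is affine, and we may assume $\varpi$ is invertible in $D$.

**Step 1: a complete intersection.** There is an afp $R$-algebra $D_0$ with $D_0[1/\varpi]=D$, together with a map $D_0\to B$ inducing $u$. To see this, build $D$ from $R[1/\varpi]$ with finitely many cells in each dimension. Each cell, with its map to $C$, is given by a homotopy class in the fiber of the map from the previous stage to $C$. This class becomes integral after multiplication by a power of $\varpi$.

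Choose a map $Q=D_0\langle x_1,\dots,x_n\rangle\to B$ that is surjective on $\pi_0$, and let $\mathfrak q$ be its fiber. Then $B$ is almost perfect over $Q$, and there is a triangle

$$C^n\to L_u\to L_{B/Q}[1/\varpi].$$

The last term is $1$-connective. So it equals $N[1]$, where $N\oplus L_u\simeq C^n$. After adding $\operatorname{rank}L_u$ variables that map to zero, $N$ is free.

We have $\pi_1L_{B/Q}=\pi_0\mathfrak q\otimes_{\pi_0Q}\pi_0B$. So we can choose $\phi_1,\dots,\phi_c\in\pi_0\mathfrak q$ giving a basis of $N$. Put $\overline Q=Q/\!\!/\phi$. The map $\overline Q[1/\varpi]\to C$ is afp, is surjective on $\pi_0$, and has zero cotangent complex. Hence it is the projection onto a direct factor. Let $e$ be the idempotent of the complementary factor.

We remove that factor with one more variable, as in [AY, §5.5]. Choose $\psi\in\pi_0\mathfrak q$ mapping to $\varpi^ke$. Add a variable $z\mapsto0$ and the equation $\varpi^{k+1}z-\psi$. This replaces $\overline Q[1/\varpi]$ by

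$$\overline Q\langle z\rangle[1/\varpi]/\!\!/(\varpi z-e).$$

Where $e=1$ this ring is zero, because $\varpi z-1$ is a unit. Where $e=0$ it is $C$. After renaming, we may thus assume that $\overline Q[1/\varpi]=C$.

Now $L_u$ is the cofiber of the Jacobian map $C^c\to C^n$, which is therefore split injective. So there are $a\geq0$ and an $n\times c$ matrix $M$ over $\pi_0Q$ such that

$$(\partial\phi/\partial x)\,M\equiv\varpi^a\cdot\mathrm{id}\pmod{(\phi)}.\tag{4.1}$$

**Step 2: perturbing the equations.** Let $P$ be the $J$-completion of $D_0[x]$, so that $Q$ is the $\varpi$-adic completion of $P$. Choose a tuple $\phi'$ in $P$ whose image in $Q$ is $\phi+\varpi^{2a+1}\eta$ for some tuple $\eta$. We claim that $Q/\!\!/\phi'\simeq Q/\!\!/\phi$ as $D_0$-algebras.

Let $h=(h_1,\dots,h_c)$ be new variables. Taylor's formula and (4.1) give an identity in $\pi_0Q\langle h\rangle$:

$$\phi(x+\varpi^{a+1}Mh)=(1+\varpi^{a+1}H)\,\phi+\varpi^{2a+1}(h+\varpi\rho),$$

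for some $c\times c$ matrix $H$ and some vector $\rho$. Consider the $c$ elements

$$\epsilon=h+\varpi\rho-(1+\varpi^{a+1}H)\,\eta.$$

They are congruent to $h-\eta$ modulo $\varpi$. So $Q\to Q\langle h\rangle/\!\!/\epsilon$ is an isomorphism by (C1). This gives a solution $h$ of $\epsilon=0$ in $Q$.

For this $h$, the endomorphism $\theta\colon x\mapsto x+\varpi^{a+1}Mh$ of $Q$ is an isomorphism modulo $J'$, hence an automorphism. It satisfies $\theta(\phi)=(1+\varpi^{a+1}H)\phi'$, and this matrix is invertible. The claim follows.

**Step 3: the affine case.** Put $\overline P=P/\!\!/\phi'$. By Step 2, its $\varpi$-adic completion is $\overline Q$ as a $D_0$-algebra. Set

$$A=\overline P[1/\varpi]\times_CB.$$

By (C2) for the ideal $(\varpi)$, this is a connective, almost perfect $\overline P$-module with $A[1/\varpi]=\overline P[1/\varpi]$ and $A\otimes_{\overline P}\overline Q=B$. Also $\overline P\to A$ is surjective on $\pi_0$. Hence $A$ is $J$-complete and topologically afp, with $\varpi$-adic completion $B$.

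The map $D_0\to A$ defines $v$. The complex $L_v$ is the cofiber of the Jacobian of $\phi'$, so it is perfect.

**Step 4: a tubular neighborhood.** Now let $U$ be general. By Proposition 4.1, $u$ lifts to a smooth $W\to U$ with $W$ affine and $L_{W/U}$ free.

This lift is a section of the smooth algebraic space $Y=W\times_U\operatorname{Spec}C$ over $C$. Apply Proposition 4.1 to that section. We get a smooth morphism $Y'=\operatorname{Spec}E\to Y$ with $L_{Y'/Y}$ free, and a section $\sigma$ of $Y'$ over $C$. The module $L_{E/C}$ is free. After shrinking $Y'$ around $\sigma$, there are thus $s_1,\dots,s_m\in E$, vanishing on $\sigma$, such that $C[s]\to E$ is étale.

Write $\pi_0E=\pi_0C[s,z_1,\dots,z_l]/(F_1,\dots,F_l)$ with $\partial F/\partial z$ invertible and $\sigma^*z=0$. After linear changes we may assume

$$F=z+(\text{terms of degree}\geq2\text{ in }s,z).$$

Rescale $s$, $z$ and $F$ by the same high power of $\varpi$. Then $F=z+\varpi G(s,z)$, where $G$ has coefficients coming from $\pi_0B$. Hensel's lemma solves $F=0$ in $B'=B\langle s\rangle$. As $E$ is étale over $C[s]$, we obtain a $C[s]$-algebra map $E\to C'=B'[1/\varpi]$.

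Let $w\colon\operatorname{Spec}C'\to Y'\to W$ be the composite. It lies over $u$. Since $L_{E/C}\otimes C'\simeq\widehat L_{B'/B}[1/\varpi]$, there is a triangle

$$L_u\otimes_CC'\to L_w\to L_{Y'/Y}\otimes_EC'.$$

So $L_w$ is finite free.

**Step 5: slicing.** Apply Steps 1–3 to $(B',w)$. We get $A'$ with $\varpi$-adic completion $B'$, and a morphism $\operatorname{Spec}A'[1/\varpi]\to W$. Choose $s_i'\in A'$ congruent to $s_i$ modulo $\varpi$, and put $A=A'/\!\!/s'$.

The $\varpi$-adic completion of $A$ is $B'/\!\!/s'$. The map $B\to B'/\!\!/s'$ is an isomorphism modulo $\varpi$, hence an isomorphism. Let $v$ be the composite $\operatorname{Spec}A[1/\varpi]\to W\to U$. It restricts to $u$, because $w$ lies over $u$. Finally, $L_v$ is perfect, because $W\to U$ is smooth and we have imposed finitely many equations. ∎

### 4.3. The algebraization theorem

**Theorem 4.3.** *Let $U$ be a locally afp algebraic stack over $S^\circ$ with affine stabilizers. Let $B$ be $I$-complete and topologically afp, and let $u\colon B^\circ\to U$ have $L_u$ free of rank $d$. Then there are an afp $R$-algebra $A$ with $\widehat A\simeq B$ and a smooth morphism $v\colon A^\circ\to U$ of relative dimension $d$ that restricts to $u$.*

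For $r=1$ the proof uses only Proposition 4.2 and (C2). For $r\geq2$ it also uses Corollary 2.5 for *principal* ideals. The arguments of §§5.1–5.2 deduce that case of the corollary from the case $r=1$ of this theorem, so there is no circularity.

*Proof.* Put $I_k=(f_1,\dots,f_k)$. By descending induction on $k$, we construct:

- an $I_k$-complete, topologically afp algebra $B_k$ with $I$-completion $B$;
- a morphism $u_k\colon B_k^\circ\to U$ that restricts to $u$ and has $L_{u_k}$ free of rank $d$.

Punctured spectra are always taken with respect to $I$. We start with $(B_r,u_r)=(B,u)$. The case $k=0$ is the theorem, since then $L_{u_0}$ is the usual cotangent complex.

Given $(B_k,u_k)$, apply Proposition 4.2 with $J=I_{k-1}$ and $\varpi=f_k$. We get $A\to B_k$ and $v\colon\operatorname{Spec}A[1/\varpi]\to U$. If $r=1$, then $v$ is already defined on $A^\circ$. Otherwise, apply Corollary 2.5 for the ideal $(\varpi)$ to the maps $A[1/f]\to B_k[1/f]$, where $f$ runs over products of the $f_i$. This glues $v$ and $u_k$ to a morphism $v\colon A^\circ\to U$.

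The complex $L_v$ pulls back to $L_{u_k}$. By (C2), the perfect complex $L_v|_{A[1/\varpi]}$ and the module $B_k^d$ glue to a connective perfect $A$-module $\Lambda$ with $\Lambda|_{A^\circ}=L_v$. This module is free modulo $\varpi$. So it is free after inverting some $a\equiv1\bmod\varpi$. Let $B_{k-1}$ be the $J$-completion of $A[1/a]$, and let $u_{k-1}$ be the restriction of $v$. ∎

## 5. Proofs

### 5.1. Atlases of triples

**Lemma 5.1.** *Let $T=\operatorname{Spec}A$.*

1. *We have $T\simeq\mathbf{gt}(T)$.*
2. *If $\mathcal T\to\mathbf t(T)$ is an open immersion on both components, then $\mathbf g(\mathcal T)$ is an open subscheme of $T$, and $\mathbf{tg}(\mathcal T)\simeq\mathcal T$.*

*Proof.* Part (1) follows from Lemma 2.1 and (C2).

For (2), write $\mathcal T=(U,\mathfrak X,j)$ and put $T'=|U|\cup|\mathfrak X|\subseteq|T|$. We must show that $T'$ is a neighborhood of each point of $\mathfrak X$. Since $j$ exists, such a point lies in the image of an étale map $\operatorname{Spec}A'\to T$ for which $V(IA')$ maps to $\mathfrak X$ and $\widehat{A'}{}^\circ$ maps to $U$.

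Let $\mathfrak a\subseteq\pi_0A'$ cut out the preimage of $T^\circ\smallsetminus U$ in $A'^\circ$. Then $I^n\subseteq\mathfrak a\cdot\pi_0\widehat{A'}$ for some $n$. Hence $I^n\subseteq\mathfrak a+I^{n+1}$ in $\pi_0A'$. By Nakayama's lemma, $aI^n\subseteq\mathfrak a$ for some $a\equiv1\bmod I$. The image of $\operatorname{Spec}A'[1/a]$ is then an open neighborhood contained in $T'$.

So $T'$ is open and $\mathcal T=\mathbf t(T')$. By (1), $\mathbf g(\mathcal T)$ is the subfunctor of $T$ consisting of maps that land in $T'$. ∎

**Definition 5.2.** Let $\mathcal T$ be a triple whose components are an algebraic stack and a formal algebraic stack, with no finiteness assumed. An *atlas* of $\mathcal T$ is a family $\mathbf t(T_i)\to\mathcal T$, with $T_i$ affine, such that:

- it is smooth and jointly surjective on both components;
- each $\mathbf t(T_i)\times_{\mathcal T}\mathbf t(T_i)$ is a gluing triple over $T_i$.

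The second condition is automatic if $\mathcal T$ is a gluing triple and the $T_i$ are afp.

**Lemma 5.3.** *A gluing triple in which $U$ has affine stabilizers has an atlas by afp schemes. If $U$ and $\mathfrak X$ are algebraic spaces, the atlas can be chosen étale on both components.*

*Proof.* Cover $\mathfrak X$ by charts $x\colon\operatorname{Spf}B\to\mathfrak X$ so small that $x$ extends to a $B$-point $(x,u)$, the map $dj$ is an isomorphism, and $\widehat L_{B/\mathfrak X}$ is free. Then $L_u\simeq\widehat L_{B/\mathfrak X}|_{B^\circ}$ is free.

Theorem 4.3 gives $(A,v)$, and the pair $(v,x)$ is a morphism $\mathbf t(\operatorname{Spec}A)\to\mathcal T$ that is smooth on both components. Add to these a smooth affine cover of $U$; its members have empty completion. For algebraic spaces, use étale charts, so that $d=0$, and an étale cover of $U$. ∎

**Lemma 5.4.** *Let $\{\mathbf t(T_i)\to\mathcal T\}$ be an atlas. For every morphism $\mathbf t(\operatorname{Spec}A)\to\mathcal T$, the pullback*

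$$\mathcal T_{i,A}=\mathbf t(T_i)\times_{\mathcal T}\mathbf t(\operatorname{Spec}A)$$

*is a gluing triple of smooth algebraic spaces over $A$. Suppose that all $\mathcal T_{i,A}$ are effective. Then $\mathbf g(\mathcal T)$ is an algebraic stack with smooth cover $\{T_i\}$, and $\mathbf{tg}(\mathcal T)\simeq\mathcal T$. It is an algebraic space if the components of $\mathcal T$ are.*

*Proof.* By Lemma 5.1(1), a $B$-point of $\mathcal T_{i,A}$ gives a morphism $\operatorname{Spec}B\to T_i$. The base change of $\mathcal T_{i,A}$ to $B$ is the pullback of $\mathbf t(T_i)\times_{\mathcal T}\mathbf t(T_i)$ along this morphism. So $dj$ is locally an isomorphism at this point. This proves the first claim.

Since $\mathbf g$ preserves limits, we have

$$T_i\times_{\mathbf g(\mathcal T)}\operatorname{Spec}A=\mathbf g(\mathcal T_{i,A}).$$

By assumption this is a locally afp stack over $A$ with triple $\mathcal T_{i,A}$. Its stabilizers are trivial, so it is an algebraic space. It is smooth over $A^\circ$ and modulo $I$. Its cotangent complex is therefore almost perfect with all fibers in degree zero, so it is smooth. These spaces jointly cover $\operatorname{Spec}A$. Thus $\coprod T_i\to\mathbf g(\mathcal T)$ is a representable smooth cover, and $\mathbf g(\mathcal T)$ is an Artin stack.

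The $\mathbf t(T_i)$ cover both $\mathbf{tg}(\mathcal T)$ and $\mathcal T$. Their pairwise fiber products over these two triples agree, by effectivity of $\mathcal T_{i,A}$ for $\operatorname{Spec}A=T_k$. So the counit is an isomorphism.

Finally, quasi-compactness and triviality of stabilizers can be checked over $S^\circ$ and over $V(I)$ separately. This gives quasi-separatedness and the last claim. ∎

### 5.2. Proof of Theorem 2.4

Each step is proved for all base rings at once.

**Step 0: étale algebraic spaces.** Let $\mathcal T$ be a gluing triple whose components are algebraic spaces étale over the base. Choose an atlas by Lemma 5.3. The map $\mathcal T_{i,A}\to\mathbf t(T_i\times_S\operatorname{Spec}A)$ is a base change of the diagonal of $\mathcal T$. So it is an open immersion on both components. By Lemma 5.1(2), $\mathcal T_{i,A}$ is effective. By Lemma 5.4, so is $\mathcal T$.

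**Step 1: algebraic spaces.** Let the components of $\mathcal T$ be algebraic spaces, and choose an étale atlas. The $\mathcal T_{i,A}$ are effective by Step 0, so $\mathcal T$ is effective by Lemma 5.4.

**Step 2: stacks.** By Step 1, the hypothesis of Lemma 5.4 holds for *every* atlas. Together with Lemma 5.3, this proves part (2).

**Step 3: full faithfulness.** First let $X$ be a locally afp algebraic space. By Step 1, the unit $X\to\mathbf{gt}(X)$ is a morphism of locally afp algebraic spaces, and it is an isomorphism over $S^\circ$ and modulo $I$. Its cotangent complex vanishes, so it is étale. It is also bijective on field-valued points. Hence it is an isomorphism.

Now let $X$ be any algebraic stack, with a smooth affine cover $\{T_i\}$. The $\mathbf t(T_i)$ form an atlas of $\mathbf t(X)$, because $T_i\times_XT_i$ is smooth over $T_i$. By Step 2, the $T_i$ also cover $\mathbf{gt}(X)$. The previous paragraph, applied over $T_k$, gives

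$$T_i\times_{\mathbf{gt}(X)}T_k=\mathbf{gt}(T_i\times_XT_k)=T_i\times_XT_k.$$

So $X\simeq\mathbf{gt}(X)$. ∎

**Remark 5.5.** For $I=(\varpi)$, the stabilizers of $U$ were used only to find $W$ in Step 4 of Proposition 4.2. So a gluing triple with arbitrary stabilizers is effective if and only if $\mathfrak X$ is covered by charts for which $\operatorname{Spec}B[1/\varpi]\to U$ lifts to an affine scheme smooth over $U$. For necessity, take $W=\operatorname{Spec}A[1/\varpi]$, where $\operatorname{Spec}A$ is smooth over the glued stack.

### 5.3. Morphisms from rigid spaces to stacks

Let $S=\operatorname{Spec}R$ be of type (N) or (V). Let $U$ be locally of finite type over $S^\circ$, with affine stabilizers.

**Proposition 5.6.** *We have $U^{\rm an}(\operatorname{Spa}C)=U(C)$ for every affinoid of our site. We have $U^{\rm an}(B^{\rm rig})=U(B^\circ)$ for every complete $R$-algebra $B$ topologically of finite type.*

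*Proof.* We may assume that $U$ is quasi-compact, hence Noetherian. For a Noetherian $R$-scheme $Y$, let $\Phi(Y)$ be the groupoid of right exact $R$-linear tensor functors $\operatorname{Coh}(U)\to\operatorname{Coh}(Y)$. By [HR19, Theorems 1.1 and 8.4], the functor $U(Y)\to\Phi(Y)$ is fully faithful, and it is an equivalence if $Y$ is excellent. Call the objects in its image *algebraic*. We adapt the formal gluing argument of [HR19] to a non-excellent situation.

Let $Y$ be $\operatorname{Spec}C$ or $B^\circ$. Take an étale cover of $\operatorname{Spa}C$, respectively $B^{\rm rig}$, by a Tate affinoid. Let $\operatorname{Spa}C_\bullet$ be its Čech nerve, and put $Y_n=\operatorname{Spec}C_n$. The $Y_n$ are Noetherian and flat over $Y$, and $\operatorname{Coh}(Y)=\lim\operatorname{Coh}(Y_n)$ (see [AY, §4.2] and [FK, II.6.6.5]). Hence $\Phi(Y)=\lim\Phi(Y_n)$.

We must show that $U(Y)=\lim U(Y_n)$. Full faithfulness follows from the above. For essential surjectivity, take $(u_n)\in\lim U(Y_n)$, and let $F\in\Phi(Y)$ be the associated functor. By full faithfulness, there is a largest open $V\subseteq Y$ on which $F$ is algebraic. Suppose that $y$ is a generic point of $Y\smallsetminus V$, and put $A=\mathcal O_{Y,y}$.

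The functor $F$ is algebraic on the punctured spectrum of $A$. It is also algebraic on the completion $\widehat A$ at the maximal ideal, since $\widehat A$ is excellent. By full faithfulness, the two morphisms to $U$ agree on the punctured spectrum of $\widehat A$. Corollary 2.5, applied to the maximal ideal of $A$, glues them to some $v\in U(A)$. Formal gluing of coherent sheaves gives $v^*\simeq F|_A$.

Full faithfulness now gives an isomorphism $v\simeq u_0$ on $Y_0\times_Y\operatorname{Spec}A$. It is compatible with the descent datum on $Y_1\times_Y\operatorname{Spec}A$. Since $U$ is locally of finite presentation, $v$, this isomorphism and the compatibility all spread out to an affine neighborhood $D(h)$ of $y$, with $h\in\Gamma(Y,\mathcal O)$.

For coherent $N$ on $Y$, the sequence $0\to N(Y)\to N(Y_0)\to N(Y_1)$ remains exact after inverting $h$. Applying this to Hom sheaves shows that morphisms of coherent sheaves on $D(h)$ descend. So $v^*\simeq F$ on $D(h)$, which contradicts $y\notin V$. ∎

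### 5.4. Proof of Theorem 2.7

By étale descent we may assume that $S=\operatorname{Spec}R$.

**Step 1: full faithfulness.** In types (N) and (V), derived and classical completions of finite type algebras agree. A classical formal algebraic stack locally of finite type is a formal algebraic stack in the sense of §2.1, with discrete charts.

For such a chart, Proposition 5.6 gives $U^\natural(B)=U(B^\circ)=U^{\rm an}(B^{\rm rig})$. Passing to smooth presentations, we get

$$\operatorname{Hom}(\mathfrak X,U^\natural)=\operatorname{Hom}(\mathfrak X^{\rm rig},U^{\rm an}).$$

So analytic gluing triples form a full subcategory of triples, compatibly with $\mathbf t$. Full faithfulness follows from Theorem 2.4(1).

**Step 2: comparing the two notions of étaleness.** Let $(U,\mathfrak X,j)$ be an analytic gluing triple with $\mathfrak X$ locally of finite presentation. Both components are locally afp, since the rings $R[x]$ and $R\langle x\rangle$ are coherent. Let $\operatorname{Spf}B\to\mathfrak X$ be a chart, with associated map $u\colon B^\circ\to U$. We must show that the map

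$$L_u\to\widehat L_{B/\mathfrak X}|_{B^\circ}\tag{5.1}$$

induced by $dj$ is an isomorphism. The scheme $B^\circ$ is Noetherian, so we may work at a closed point $b$. Choose $f\in I$ not vanishing at $b$, and a surjection $R\langle x\rangle\to B$.

We first show that $L_u$ is free at $b$. Choose a smooth morphism $W=\operatorname{Spec}D\to U$, an affine scheme $Z$ étale over $\operatorname{Spec}B[1/f]\times_UW$, and a closed point $y\in Z$ over $b$. Embed $Z$ as a closed subscheme of the spectrum of

$$\big(R\langle x\rangle[1/f]\otimes_RD\big)[z].$$

Let $(\Lambda,\mathfrak m)$ be the local ring of this spectrum at $y$. Let $\phi_1,\dots,\phi_c$ be minimal generators of the ideal $\mathfrak a\subseteq\Lambda$ of $Z$.

By Artin–Rees, $\mathfrak a/\mathfrak m\mathfrak a$ injects into $\Lambda'=\Lambda/(\mathfrak m\mathfrak a+\mathfrak m^N)$ for large $N$. The Artinian ring $\Lambda'$ is finite over $R\langle x\rangle[1/f]$, so it defines an affinoid of our site. The morphism $B^{\rm rig}\to U^{\rm an}$ is smooth, since $j$ is étale. Hence $\operatorname{Spa}(\Lambda'/\mathfrak a)\to B^{\rm rig}$ extends to $\operatorname{Spa}\Lambda'$ over $U^{\rm an}$.

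Using Proposition 5.6 and the étaleness of $Z$, we obtain a $D$-algebra map $\Lambda/\mathfrak a\to\Lambda'$. It is continuous on $R\langle x\rangle$ and lifts the projection to $\Lambda'/\mathfrak a$. Subtract it from the projection $\Lambda\to\Lambda'$. The result is a $D$-linear derivation $\Lambda\to\mathfrak a/\mathfrak m\mathfrak a$, continuous on $R\langle x\rangle$, that sends each $\phi_i$ to its own class. So the Jacobian $\partial\phi/\partial(x,z)$ has rank $c$ at $y$.

It follows that $\phi$ is a regular sequence. Indeed, the Taylor map $\tau\colon\Lambda\to\Lambda[[w]]$, given by $(x,z)\mapsto(x,z)+w$, extends to an automorphism of $\Lambda[[w]]$. So $\tau$ is faithfully flat. The images of the $\tau(\phi_i)$ in $k(y)[[w]]$ have independent linear terms. Since $\Lambda[[w]]$ is flat over $\Lambda$, the sequence $\tau(\phi)$ is regular, and hence so is $\phi$.

There is a triangle $\bigoplus\mathcal O\,dx_i\to L_u\to L_{B^\circ/(\operatorname{Spec}R\langle x\rangle\times_SU)}$. Pulling it back to $Z$ identifies $L_u$ at $y$ with the cofiber of the Jacobian of $\phi$. So $L_u$ is free at $b$.

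Thus (5.1) is a map of free modules at $b$. The duals of the two fibers are the relative tangent spaces at $b$ of $B^{\rm rig}\to U^{\rm an}$ and of $B^{\rm rig}\to\mathfrak X^{\rm rig}$. The dual of (5.1) is the map between them induced by $j$. It is bijective because $j$ is étale.

**Step 3: gluing in the finitely presented case.** By Step 2 and Theorem 2.4, the triple comes from a locally afp stack $X$. Let $\operatorname{Spec}A\to X$ be smooth. Then $A^\circ$ and $\widehat A$ are classical, and

$$A=R\Gamma(A^\circ,\mathcal O)\times_{R\Gamma(\widehat A^\circ,\mathcal O)}\widehat A.$$

So $A$ has no positive homotopy groups, and $X$ is classical. This settles type (N).

**Step 4: finite type in type (V).** Let $I=(\varpi)$, and let $\mathcal T=(U,\mathfrak X,j)$ be any analytic gluing triple. Let $\mathfrak X'\subseteq\mathfrak X$ be cut out by the $\varpi$-power torsion. It is flat, hence locally of finite presentation, and it has the same rigid locus. So $\mathcal T'=(U,\mathfrak X',j)$ is a gluing triple by Step 2.

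Let $\operatorname{Spf}B\to\mathfrak X$ be a small chart. The torsion ideal $N\subseteq B$ is finitely generated [FK, 0.9.2.1], so it is killed by some $\varpi^n$. The quotient $B'=B/N$ is a chart of $\mathfrak X'$. The proof of Lemma 5.3 gives $\mathbf t(\operatorname{Spec}A')\to\mathcal T'$ with $\widehat{A'}=B'$, and $A'$ is classical as in Step 3. Put

$$A=A'\times_{B'}B,\qquad T=\operatorname{Spec}A.$$

The ring $A$ is an extension of $A'$ by $N$, so $A[1/\varpi]=A'[1/\varpi]$ and $\widehat A=B$. It is of finite type: both $A'$ and $A/\varpi^n=B/\varpi^n$ are, and $N$ is finitely generated over the latter.

We obtain a morphism $\mathbf t(T)\to\mathcal T$ that is smooth on both components. Its pullback to $\mathcal T'$ is $\mathbf t(\operatorname{Spec}A')$. Hence $\mathbf t(T)\times_{\mathcal T}\mathbf t(T)$ becomes a gluing triple after base change along $A\to A'$. This base change only divides the charts by their torsion, so it changes neither their punctured spectra nor $dj$. Therefore $\mathbf t(T)\times_{\mathcal T}\mathbf t(T)$ is already a gluing triple over $T$.

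These morphisms, together with a smooth affine cover of $U$, form an atlas of $\mathcal T$ by classical schemes of finite type. Lemma 5.4 and Step 2 of §5.2 complete the proof. ∎
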